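\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[letterpaper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\A}{\mathscr{P}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\BGG}{\operatorname{BGG}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{pro}[equation]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[BGG resolutions from minimal projective resolutions]{Bernstein--Gelfand--Gelfand resolutions\\ from minimal projective resolutions}
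\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dhillon proved that the Bernstein--Gelfand--Gelfand complexes in a highest weight category form the heart of the constructible $t$-structure on its bounded derived category. We give a short proof from the axioms. The BGG resolution of an object is a termwise quotient of its minimal projective resolution. The universal property of this quotient yields essential surjectivity, full faithfulness, and the $t$-structure itself.
\end{abstract}

\maketitle

\section{Introduction}
A minimal free resolution of a graded module has a linear strand, made up of the generators which occur in the most extreme degree allowed. It is a complex because the differentials are minimal. We carry out a similar construction in a highest weight category, with the length of a weight in place of the degree of a generator. The result is a Bernstein--Gelfand--Gelfand complex.

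Here is the background. A finite dimensional simple module for a complex semisimple Lie algebra has a resolution by sums of Verma modules, in which the position of each Verma module is dictated by the length of a Weyl group element \cite{bgg}. Other simple objects of Category $\OO$ may or may not have such a resolution. The question was studied by Boe--Hunziker for regular blocks and by Mazorchuk--Mr\dj{}en for singular ones \cite{bh, mm}. Dhillon \cite{dh} answered it for every object of the bounded derived category of a highest weight category. He showed that the complexes of this shape, with chain maps as morphisms, form the heart of a $t$-structure. For a regular block of $\OO$, this heart is the category of sheaves on the flag variety constructible along the Schubert cells.

His proof removes the strata one dimension at a time. It uses recollement to build a functorial tower of triangles, and assembles first objects and then morphisms from the tower by iterated cones. The $t$-structure is constructed separately by gluing, and a further argument identifies its heart.

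The proof below may be summarized in one rule. In degree $n$ of a minimal projective resolution, replace the indecomposable projectives of length $n$ by their standard quotients, and discard the other summands. Everything follows from the universal property of the complex so obtained.

\section{Statement of results}\label{results}
Let $\A^\heartsuit$ be a highest weight category over a field $k$, with finite poset $\W$ and bounded derived category $\A$; the axioms are listed in Section \ref{conv}. For $w \in \W$, let $L_w$, $M_w$, $A_w$, $P_w$ be the simple, standard, costandard, and indecomposable projective objects. Fix a length function, i.e.\ a map $\ell: \W \to \Z$ such that $y < w$ implies $\ell_y < \ell_w$.

\subsection{Ordinary resolutions}
A \emph{BGG complex} is a complex $C$ in $\A^\heartsuit$ with terms
\begin{equation}\label{shape}
C^n = \bigoplus_{\ell_w = n} M_w \otimes V_w,
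\end{equation}
for some finite dimensional vector spaces $V_w$. These form a full subcategory $\BGG$ of the category $\Ch = \Ch(\A^\heartsuit)$ of bounded complexes and chain maps. Following \cite{dh}, an object of $\A$ \emph{admits an ordinary resolution} if it is isomorphic to a shift of a BGG complex.

Define full subcategories of $\A$ by
\begin{align*}
\A^{\leqslant 0} &= \{ N : \Ext^n(N, A_w) = 0 \text{ for all } w \text{ and all } n < -\ell_w \},\\
\A^{\geqslant 0} &= \{ N : \Ext^n(N, A_w) = 0 \text{ for all } w \text{ and all } n > -\ell_w \},
\end{align*}
and let $\A^\heartsuit_{con}$ be their intersection. We reprove the main theorem of \cite{dh}, together with the existence of the $t$-structure to which it refers.

\begin{theo}[Dhillon]\label{main}
The pair $(\A^{\leqslant 0}, \A^{\geqslant 0})$ is a $t$-structure on $\A$, and the natural functor $\Ch \to \A$ restricts to an equivalence of $\BGG$ with its heart,
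\[ \BGG \simeq \A^\heartsuit_{con}. \]
\end{theo}

This is the \emph{constructible} $t$-structure. Indeed, a $t$-structure is determined by $\A^{\geqslant 0}$, and ours is the subcategory used to define it in \cite[\S 6]{dh}. Its first construction is credited there to Cline, Parshall, and Scott.

The $\Ext$ vanishing which defines $\A^\heartsuit_{con}$ passes to summands and extensions. So the theorem has the following consequence, also from \cite{dh}.

\begin{cor}
An object $N$ of $\A$ admits an ordinary resolution if and only if there is an integer $m$ with $\Ext^n(N[m], A_w) = 0$ for all $w$ and all $n \neq -\ell_w$. For fixed $m$, such objects are closed under summands and extensions.
\end{cor}

\subsection{The method and earlier work}
We make three remarks on the proof. First, all of the work is in Lemma \ref{bound} and Proposition \ref{key}. We use no recollement, gluing, filtered derived category, or spectral sequence, and no result of \cite{dh}. The only outside inputs are the basic facts on complexes recalled in Section \ref{complexes}.

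Second, the proof gives a formula. The BGG complex of an object $N$ of the heart is the quotient \eqref{quot} of its minimal projective resolution. For any $N$ in $\A^{\leqslant 0}$, the same quotient is the zeroth constructible cohomology of $N$.

Third, several ideas have precedents. The linear strand is classical in commutative algebra \cite[Ch.\ 7]{eis}. Lemma \ref{basic} and the induction in Lemma \ref{bound} belong to the standard theory of highest weight categories \cite{cps}. A category of complexes appears as a heart already in \cite[\S 3.1]{bbd}, by way of filtered derived categories. Mazorchuk--Mr\dj{}en relate BGG complexes to complexes of structural modules in the graded setting of balanced quasi-hereditary algebras \cite[\S 8]{mm}. Griffeth--Norton use differentials with image in the radical to study resolutions by standard objects, with no condition on lengths \cite[\S 2]{gn}. Zhou extends the approach of \cite{dh} to stratified settings, again by recollement \cite{zhou}. We know of no earlier proof of Theorem \ref{main} by minimal projective resolutions.

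\section{Preliminaries on highest weight categories}

\subsection{Conventions}\label{conv}
We keep the hypotheses of \cite{dh}. The category $\A^\heartsuit$ is $k$-linear and abelian, has enough projectives and injectives, and its objects have finite length. Its simple objects $L_w$ are indexed by the finite poset $\W$ and satisfy $\End(L_w) = k$. The projective cover of $L_w$ is $P_w$. The objects $M_w$ and $A_w$ are its projective cover and injective envelope in the Serre subcategory $\A^\heartsuit_{\leqslant w}$ generated by the $L_y$ with $y \leqslant w$. One requires that $\End(M_w) = k$, that $\Hom(M_y, M_w) = 0$ unless $y \leqslant w$, and that the kernel $K_w$ of $P_w \to M_w$ be filtered by objects $M_x$ with $x > w$.

For $n \in \Z$, let $\cS_n$ be the Serre subcategory generated by the $L_w$ with $\ell_w \leqslant n$. The next lemma is standard, and we prove it for completeness.

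\begin{lem}\label{basic}
Let $y, w \in \W$.
\begin{enumerate}
\item The composition factors of $\rad M_w$ and of $A_w/L_w$ are of the form $L_x$ with $x < w$.
\item Every morphism from $P_w$ to an object of $\cS_{\ell_w}$ factors through $M_w$.
\item $\Ext^n(M_y, A_w)$ is one dimensional if $y = w$ and $n = 0$, and is zero otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
For $X$ in $\A^\heartsuit_{\leqslant w}$ we have $\dim \Hom(M_w, X) = [X : L_w] = \dim \Hom(X, A_w)$. Taking $X = M_w$ and $X = A_w$ shows that $[M_w : L_w]$, $\dim \Hom(M_w, A_w)$ and $[A_w : L_w]$ all equal one. This gives (1).

If $X \in \cS_{\ell_w}$ and $x > w$, the head of $M_x$ does not occur in $X$, so $\Hom(M_x, X) = 0$. Hence $\Hom(K_w, X) = 0$, which gives (2).

The image of a nonzero map $M_y \to A_w$ has head $L_y$ and socle $L_w$, forcing $y \leqslant w \leqslant y$. This settles (3) for $n = 0$. The group $\Ext^1(M_y, A_w)$ is a quotient of $\Hom(K_y, A_w)$, so it vanishes unless $y < w$. If $y < w$, it vanishes because $A_w$ is injective in $\A^\heartsuit_{\leqslant w}$. For $n \geqslant 1$ we have $\Ext^{n+1}(M_y, A_w) \simeq \Ext^n(K_y, A_w)$, and induction on $n$ finishes the proof.
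\end{proof}

\subsection{Complexes}\label{complexes}
Every object $N$ of $\A$ has a \emph{minimal projective resolution}. This is a quasi-isomorphism $P \to N$ from a bounded above complex of projectives with $d(P^n) \subset \rad P^{n+1}$ for all $n$. One obtains it from any bounded above projective resolution by splitting off contractible summands $P_w \xrightarrow{\sim} P_w$, from the top degree down.

For a bounded complex $C$, the group $\Hom_\A(N, C)$ consists of the chain maps $P \to C$ modulo homotopy. In particular, minimality gives
\begin{equation}\label{minimal}
\Hom_\A(N, L_w[-n]) \simeq \Hom(P^n, L_w).
\end{equation}
We also use that acyclic complexes compute derived functors: if $\Ext^{>0}(C^n, X) = 0$ for every term of a bounded complex $C$, then $\Hom_\A(C, X[m])$ consists of the chain maps $C \to X[m]$ modulo homotopy. See \cite[Ch.\ 10]{wei} for both descriptions of morphisms.

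\subsection{Stalks}
Let $\bA = \bigoplus_w A_w[-\ell_w]$, a complex with zero differential, and set
\[ \Phi^i(N) = \Hom_\A(N[i], \bA)^\vee = \bigoplus_w \Ext^{-\ell_w - i}(N, A_w)^\vee. \]
Geometrically, this is the sum over the strata of the stalks of $N$ in degree $i$. The $\Phi^i$ form a covariant cohomological functor, and $\Phi^i(N) = 0$ for $i \gg 0$ because $N$ is bounded. The subcategory $\A^{\leqslant m} := \A^{\leqslant 0}[-m]$ is defined by the vanishing of $\Phi^i$ for $i > m$, and $\A^{\geqslant m} := \A^{\geqslant 0}[-m]$ by its vanishing for $i < m$.

\begin{lem}\label{stalks}
Every BGG complex $C$ lies in $\A^\heartsuit_{con}$, and $\Hom_{\Ch}(C, \bA) \to \Hom_\A(C, \bA)$ is bijective. A quasi-isomorphism between BGG complexes is an isomorphism of complexes.
\end{lem}

\begin{proof}
Write $C$ as in \eqref{shape}. By Lemma \ref{basic}(3), the groups $\Ext^\bullet(C, A_w)$ are computed by the complex $\Hom^\bullet(C, A_w)$, which is $V_w^\vee$ placed in degree $-\ell_w$. This proves the first sentence, and identifies $\Phi^0(C)$ with $\bigoplus_w V_w$.

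Distinct weights of equal length are incomparable, and $\End(M_w) = k$. So a chain map $f$ between BGG complexes is given in each degree by a sum of maps $\id \otimes f_w : M_w \otimes V_w \to M_w \otimes V'_w$, and $\Phi^0(f) = \bigoplus_w f_w$. If $f$ is a quasi-isomorphism, every $f_w$ is therefore invertible.
\end{proof}

\section{Ordinary resolutions}
We first locate the summands of a minimal projective resolution.

\begin{lem}\label{bound}
Let $P$ be a minimal projective resolution of $N \in \A^{\leqslant 0}$. Then $P^n$ is a sum of objects $P_w$ with $\ell_w \geqslant n$. Equivalently, $P^n$ has no nonzero map to an object of $\cS_{n-1}$.
\end{lem}

\begin{proof}
By \eqref{minimal}, we must show that $\Hom_\A(N, L_w[-n]) = 0$ for all $n > \ell_w$. We induct on $w$, using the exact sequence
\[ \Hom_\A(N, (A_w/L_w)[-n-1]) \to \Hom_\A(N, L_w[-n]) \to \Hom_\A(N, A_w[-n]). \]
The right term vanishes because $N \in \A^{\leqslant 0}$. The left term vanishes by Lemma \ref{basic}(1) and the inductive hypothesis.
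\end{proof}

If all the $\Phi^i(N)$ vanish, the lemma applies to every shift of $N$ and forces $P = 0$. Thus
\begin{equation}\label{nondeg}
\A^{\leqslant 0} \cap \A^{\geqslant 1} = 0.
\end{equation}

Call a bounded complex $C$ \emph{admissible} if $C^n \in \cS_n$ for all $n$. BGG complexes are admissible, and so is $\bA$. The following proposition is the heart of the proof.

\begin{pro}\label{key}
For $N \in \A^{\leqslant 0}$ there are a BGG complex $B$ and a morphism $\pi : N \to B$ in $\A$ such that, for every admissible complex $C$, composition with $\pi$ is a bijection
\begin{equation}\label{univ}
\Hom_{\Ch}(B, C) \xrightarrow{\ \sim\ } \Hom_\A(N, C).
\end{equation}
\end{pro}

\begin{proof}
Let $P$ be a minimal projective resolution of $N$. Lemma \ref{bound} allows us to write its terms, and to define quotients of them, as follows:
\begin{equation}\label{quot}
q^n : \quad P^n = \bigoplus_{\ell_w \geqslant n} P_w \otimes U^n_w \ \twoheadrightarrow \ B^n := \bigoplus_{\ell_w = n} M_w \otimes U^n_w.
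\end{equation}
A map from $P^n$ to an object of $\cS_n$ kills the summands with $\ell_w > n$. So, by Lemma \ref{basic}(2),
\begin{equation}\label{factor}
\text{every map from $P^n$ to an object of $\cS_n$ factors uniquely through $q^n$.}
\end{equation}

By minimality, the composite $q^{n+1} d : P^n \to B^{n+1}$ lands in $\rad B^{n+1}$, which belongs to $\cS_n$ by Lemma \ref{basic}(1). By \eqref{factor}, $d$ descends to a map $B^n \to B^{n+1}$. Hence $B$ is a quotient complex of $P$, and it is a BGG complex. Let $\pi$ be the morphism represented by $q : P \to B$.

Now let $C$ be admissible. By \eqref{factor} and the surjectivity of $q$, each chain map $P \to C$ comes from a unique chain map $B \to C$. There are no nonzero homotopies, since $\Hom(P^n, C^{n-1}) = 0$ by Lemma \ref{bound}. This proves \eqref{univ}.
\end{proof}

\begin{cor}\label{peel}
Complete $\pi$ to a distinguished triangle $N' \to N \to B \xrightarrow{+1}$. Then $N' \in \A^{\leqslant -1}$, and $\Phi^i(N') \to \Phi^i(N)$ is an isomorphism for $i < 0$. If $N \in \A^\heartsuit_{con}$, then $\pi$ is an isomorphism.
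\end{cor}

\begin{proof}
Taking $C = \bA$ in \eqref{univ} and using Lemma \ref{stalks}, we see that $\Phi^0(\pi)$ is an isomorphism. Since $\Phi^i(B) = 0$ for $i \neq 0$, the long exact sequence gives the claims about $N'$. If $N \in \A^\heartsuit_{con}$, all the $\Phi^i(N')$ vanish, so $N' = 0$ by \eqref{nondeg}.
\end{proof}

\section{The constructible $t$-structure}
Applying Corollary \ref{peel} repeatedly produces the truncations.

\begin{pro}\label{tstr}
The pair $(\A^{\leqslant 0}, \A^{\geqslant 0})$ is a $t$-structure on $\A$.
\end{pro}

\begin{proof}
Clearly $\A^{\leqslant 0} \subset \A^{\leqslant 1}$ and $\A^{\geqslant 1} \subset \A^{\geqslant 0}$. Any object $N$ lies in $\A^{\leqslant m}$ for some $m \geqslant 0$. Starting from $N_m = N$, shifts of Corollary \ref{peel} give triangles
\begin{equation}\label{tower}
N_{j-1} \to N_j \to B_j[-j] \xrightarrow{+1}, \qquad j = m, \ldots, 1.
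\end{equation}
Here $B_j$ is a BGG complex, $N_{j-1} \in \A^{\leqslant j-1}$, and the first arrow is an isomorphism on $\Phi^i$ for $i < j$. Thus $N_0 \in \A^{\leqslant 0}$, and $N_0 \to N$ is an isomorphism on $\Phi^i$ for $i \leqslant 0$. As $\Phi^1(N_0) = 0$, its cone lies in $\A^{\geqslant 1}$. This is the required truncation triangle.

It remains to show that $\Hom_\A(X, N) = 0$ for $X \in \A^{\leqslant 0}$ and $N \in \A^{\geqslant 1}$. In this case $N_0 = 0$ by \eqref{nondeg}, so \eqref{tower} exhibits $N$ as an iterated extension of the $B_j[-j]$ with $j \geqslant 1$. The degree $n$ term of $B_j[-j]$ lies in $\cS_{n-1}$. By Lemma \ref{bound}, a minimal projective resolution of $X$ has no nonzero chain map to such a complex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The $t$-structure is Proposition \ref{tstr}. The functor $\BGG \to \A$ takes values in its heart by Lemma \ref{stalks}, and is essentially surjective onto the heart by Corollary \ref{peel}.

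For full faithfulness, let $C$ and $D$ be BGG complexes. Apply Proposition \ref{key} to $N = C$, obtaining $\pi : C \to B$, which is invertible in $\A$ by Corollary \ref{peel}. By \eqref{univ}, there is a chain map $f : B \to C$ with $f \pi = \id_C$ in $\A$. Then $f$ is a quasi-isomorphism, hence an isomorphism of complexes by Lemma \ref{stalks}. So both arrows in
\[ \Hom_{\Ch}(C, D) \xrightarrow{\ \circ f\ } \Hom_{\Ch}(B, D) \xrightarrow{\ \circ \pi\ } \Hom_\A(C, D) \]
are bijective. Their composite sends $g$ to $g f \pi = g$, so it is the natural map.
\end{proof}

\section{A worked example}
Consider the principal block of Category $\OO$ for $\mathfrak{sl}_2$. Here $\W = \{ e < s \}$, with $\ell_e = 0$ and $\ell_s = 1$. We have $M_e = L_e = A_e$ and $P_s = M_s$. The projective $P_e$ is uniserial with factors $L_e, L_s, L_e$, and its radical is $M_s$.

For the shifted trivial representation $N = L_s[-1]$, the minimal projective resolution occupies degrees $-1, 0, 1$, and the quotient \eqref{quot} is
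\[
\begin{array}{ccccc}
P_s & \longrightarrow & P_e & \longrightarrow & P_s \\
\downarrow & & \downarrow & & \downarrow \\
0 & \longrightarrow & M_e & \longrightarrow & M_s.
\end{array}
\]
The first $P_s$ is discarded because its degree is less than $\ell_s$. The bottom row is the classical BGG resolution.

Next take $N = A_s$, which lies in $\A^{\leqslant 0}$ but not in the heart. Its minimal projective resolution is $P_s \to P_e \to P_e$, in degrees $-2, -1, 0$. Only the last term contributes to \eqref{quot}, so $B = M_e$, and the triangle of Corollary \ref{peel} is
\[ L_s \to A_s \to M_e \xrightarrow{+1}. \]
On $\mathbb{P}^1$, the object $A_s$ is the $*$-extension of the constant perverse sheaf on the open cell. The triangle displays its cohomology sheaves: the constant sheaf in degree $-1$, and a skyscraper at the closed cell in degree $0$.

\end{document}
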